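# Optimal Quantum Field-Programmable-Gate Array based on Γ matrix expansion and a Lower Bound beyond Parameter Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading CNOT cost of two exact operations that arise in quantum support vector machines. First, one fixed ancilla-free circuit with $(1/2+o(1))2^N$ CNOT gates maps any given $N$-qubit state to any other. This is optimal, and it is half the cost of passing through $|0\rangle$. Second, a generic reflection about a state costs $(1+o(1))2^N$ CNOT gates, even with ancillas. This is twice the parameter-counting bound. More generally, the time evolution by a generic complex kernel matrix of fixed rank $r$ costs $(r+1+o(1))2^{N-1}$ CNOT gates.

## Introduction

A quantum support vector machine classifies data by solving a linear equation built from a kernel matrix [1,2]. Ezawa proposed to solve it variationally, expanding the matrix in $\Gamma$ matrices and generating trial states by a universal circuit for $U(2^N)$ [3]. He also used that circuit to map a given initial state to a given final state, and called it a quantum field-programmable-gate array (q-FPGA). The circuit has at least $4^N-1$ angles, and its optimization was examined numerically for two and three qubits.

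Smaller circuits for this task run one state preparation backward and another forward. They use about $4\cdot2^N$ [4] or $2\cdot 2^N$ [5] CNOT gates. The Schmidt decomposition lowers the cost of each preparation to $\frac{23}{24}2^N$ [6] and $\frac{11}{12}2^N$ [7]. The recent unitary synthesis of Kang and Oh [8] lowers it to $\frac{85}{96}2^N$ for even $N$. The heap transforms reviewed in Ref. [9] avoid doubling the number of rotations, but use about $2^N$ CNOT gates already for state preparation. A reflection about a state is also built from two preparations [10]. For both tasks, the best lower bound known to us is about $2^{N-1}$, obtained by counting parameters [6,11].

In this paper, we close both gaps. The second preparation is unnecessary for the q-FPGA, but it is unavoidable for a reflection. The latter result rests on a second-order argument that uses the time ordering of the gates. The table lists the leading CNOT counts in units of $2^N$. Its earlier upper bounds combine Refs. [6,8,12] for even $N$.

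| Task | Parameter counting | Earlier upper bound | This work, both bounds |
|---|---|---|---|
| State to state | $1/2$ | $85/48$ | $1/2$ |
| Reflection | $1/2$ | $85/48$ | $1$ |
| Complex kernel evolution, rank $r$ | $r/2$ | $85(r+1)/96$ | $(r+1)/2$ |

## Results

**Circuit model.**

Circuits consist of CNOT gates and one-qubit gates, and global phases are ignored. A circuit has a *fixed layout* when only its rotation angles depend on the data. A *multiplexor* is an operator $\sum_x|x\rangle\langle x|\otimes V_x$, where $x$ labels the basis states of the control qubits. We use three standard ancilla-free constructions with fixed layouts.

- A multiplexed rotation about a fixed axis with $k$ controls takes $2^k$ CNOT gates and $2^k$ angles [4].
- A $k$-qubit state or diagonal gate takes $O(2^k)$ gates. A $k$-qubit unitary takes $O(4^k)$ CNOT gates and rotations about the $y$ and $z$ axes [13].
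- A phase shift of one computational basis state of $k$ qubits takes $O(k^2)$ gates [14].

We write $\epsilon_N=(\log N)/N$.

**Universal-quantum-state generator based on Γ matrix expansion.**

We need a state generator whose expensive part belongs to a group, so that neighboring generators can be merged. For a large number $n$ of qubits, let $h$ be the smallest even integer with $h\ge3\log_2n$, and put $k=n-2h$. Let $\mathcal M_n$ be the group of multiplexors
$$
\sum_{x\in\{0,1\}^k}|x\rangle\langle x|\otimes V_x\otimes V'_x,\qquad V_x,V'_x\in U(2^h).
$$

**Proposition.** *One fixed ancilla-free layout with $(1+O(\epsilon_n))2^{n-1}$ CNOT gates and $(1+O(\epsilon_n))2^{n+1}$ angles realizes every element of $\mathcal M_n$ exactly.*

The proof is given in Methods A–C. Almost all of the gates belong to circuits $\prod_je^{i\theta_j\Gamma_j}$, whose angles are found by a provably convergent steepest descent.

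Applying the Schmidt decomposition [6] for each $x$, we write any state as
$$
|v\rangle=\sum_{x,j}s_{xj}|x\rangle\otimes V_x|j\rangle\otimes V'_x|j\rangle=M_vS_v|0\rangle,\qquad M_v\in\mathcal M_n .
$$
Here $S_v$ prepares $\sum s_{xj}|x\rangle|j\rangle$ on $n-h$ qubits and copies $j$ with $h$ CNOT gates. It has only $O(2^n/n^3)$ gates.

Let $G_a=M_aS_a$ be such generators, and let $\Delta_a$ be any gates, possibly acting on further qubits. Then
$$
\prod_{a=1}^{m}G_a\Delta_aG_a^\dagger
=M_1\,(S_1\Delta_1S_1^\dagger)\,(M_1^\dagger M_2)\,(S_2\Delta_2S_2^\dagger)\cdots(S_m\Delta_mS_m^\dagger)\,M_m^\dagger . \tag{1}
$$
The right-hand side contains $m+1$ elements of $\mathcal M_n$ instead of $2m$. This merging was introduced by Iten et al. [12] for Knill's decomposition [15].

**Quantum Field-Programmable-Gate Array.**

The task is to realize a unitary $U$ with
$$
U|\psi_{\rm initial}\rangle=|\psi_{\rm final}\rangle . \tag{2}
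$$

**Theorem 1.** *One fixed ancilla-free layout with $(1+O(\epsilon_N))2^{N-1}$ CNOT gates and $(1+O(\epsilon_N))2^{N+1}$ angles solves Eq. (2) exactly for every pair of $N$-qubit states. Both leading terms are optimal.*

*Proof.* We use the first $\ell=\lceil\log_2N\rceil$ qubits as a label $y$, and put $n=N-\ell$.

We first make the distribution of $y$ uniform. For $i=1,\dots,\ell$, apply $e^{i\alpha\sigma_y}$ to the $i$-th qubit, with $\alpha$ depending on the preceding $i-1$ bits. The angle $\alpha=\pi/2$ interchanges the weights of the two values of the $i$-th bit. Hence some $\alpha\in[0,\pi/2]$ makes these weights equal. The distribution of the preceding bits is unchanged. We thus obtain circuits $E$ and $E'$ with $O(2^\ell)$ gates such that
$$
E|\psi_{\rm initial}\rangle=2^{-\ell/2}\sum_y|y\rangle|\psi_y\rangle,\qquad
E'|\psi_{\rm final}\rangle=2^{-\ell/2}\sum_y|y\rangle|\phi_y\rangle,
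$$
where all $|\psi_y\rangle$ and $|\phi_y\rangle$ are unit vectors.

Choose $\beta_y$ so that $e^{i\beta_y}\langle\psi_y|\phi_y\rangle\ge0$. Let $|v_y\rangle$ be the normalization of $|\psi_y\rangle+e^{i\beta_y}|\phi_y\rangle$. Then
$$
(I-2|v_y\rangle\langle v_y|)\,|\psi_y\rangle=-e^{i\beta_y}|\phi_y\rangle .
$$
Let $G_y$ be the $n$-qubit generator of $|v_y\rangle$, applied without any control by the label. Let $\Delta_y$ flip the sign of the single basis state $|y\rangle|0\rangle$. We have
$$
\prod_yG_y\Delta_yG_y^\dagger=\sum_y|y\rangle\langle y|\otimes(I-2|v_y\rangle\langle v_y|). \tag{3}
$$
Equation (2) is solved by applying, in order, $E$, the operator (3), a diagonal gate on the label that removes the phases $-e^{i\beta_y}$, and $E'^\dagger$.

By Eq. (1) and the Proposition, the CNOT count is
$$
(2^\ell+1)(1+O(\epsilon_n))2^{n-1}+2^\ell\,O(2^n/n^3+N^2)=(1+O(\epsilon_N))2^{N-1}.
$$
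The angles are counted in the same way.

Optimality is the usual parameter count [11]. For a fixed initial state, the final states form a manifold of dimension $2^{N+1}-2$. By Sard's theorem, at least that many angles are needed. A circuit with $C$ CNOT gates can be written with $4C+3N$ angles (Method D). ∎

The halving does not depend on the Proposition. We may choose $\ell$ so that $n$ is even and use the group $U(2^{n/2})\otimes U(2^{n/2})$. Then any synthesis of $m$-qubit unitaries with $(c+o(1))4^m$ CNOT gates solves Eq. (2) with $(2c+o(1))2^N$ CNOT gates.

**Reflections and time evolution by a kernel matrix.**

Fix phases $\varphi_1,\dots,\varphi_r\notin2\pi\mathbb Z$. For orthonormal $N$-qubit states $|v_1\rangle,\dots,|v_r\rangle$, define
$$
R=\exp\Big[i\sum_{a=1}^r\varphi_a|v_a\rangle\langle v_a|\Big]
=I+\sum_{a=1}^r(e^{i\varphi_a}-1)|v_a\rangle\langle v_a| . \tag{4}
$$
The case $r=1$, $\varphi_1=\pi$ is the Householder reflection. A circuit $U$ *implements $R$ with ancillas* if $U(|\psi\rangle\otimes|0\rangle)=R|\psi\rangle\otimes|\chi\rangle$ for all $|\psi\rangle$. The ancilla state $|\chi\rangle$ is arbitrary but independent of $|\psi\rangle$.

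**Theorem 2.**

*(a) Every $R$ is realized without ancillas by $(1+O(\epsilon_N))(r+1)2^{N-1}$ CNOT gates.*

*(b) Let $64r^3\le2^N$. For Haar-almost every $(v_1,\dots,v_r)$, every circuit implementing $R$, with any number of ancillas, has at least*
$$
(r+1)2^{N-1}-4r^{3/2}2^{N/2} \tag{5}
$$
*CNOT gates. For almost every real $(v_1,\dots,v_r)$, the same holds with $2^{N-1}$ replaced by $2^{N-2}$.*

Part (a) follows from Eq. (1) with $m=r$ and $n=N$, where $G_a$ generates $|v_a\rangle$ and $\Delta_a$ multiplies $|0\rangle$ by $e^{i\varphi_a}$.

Part (b) is proved in Method D, and its mechanism is as follows. If a circuit has too few spare angles, some variations of $R$ use only its early gates and others use only its late gates. The commutators of these two kinds of variation must be compensated by first-order changes of the angles. There are more independent commutators than angles.

The operators (4) form a family of dimension at most $2r\,2^N$, so parameter counting gives at most $r\,2^{N-1}$. Equation (5) adds the cost of one full state preparation. For a reflection it reads $2^N-4\cdot2^{N/2}$, which exceeds the parameter count for all $N\ge6$. A single Householder reflection is the textbook solution of Eq. (2), and it is generically twice as expensive as the best solution.

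**Variational quantum support vector machine.**

The solver of Ref. [3] looks for a state satisfying $F|\psi_{\rm in}\rangle\propto|\psi_{\rm out}\rangle$. By Theorem 1, we may replace its universal circuit by a layout with $(2+o(1))2^N$ angles. The exact solution remains in the variational family. This holds for any input state of the circuit, including the label state $|\psi_{\rm out}\rangle$.

The non-variational approach [1,2] instead uses the evolution $e^{itK}$ by the kernel matrix. For $2^N$ data points with a fixed number $r$ of features, $K$ has rank at most $r$. For Gaussian data and fixed $t\neq0$, the evolution almost surely has the form (4), and its eigenvectors are Haar distributed given the spectrum. Theorem 2 therefore applies to Lebesgue-almost every data set. The exact cost of $e^{itK}$ is $(r+1+o(1))2^{N-1}$ for complex features. For real features it lies between one half of this value and this value.

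## Discussion

We have found the optimal leading cost of the q-FPGA, and have shown that parameter counting fails by a factor of two for reflections. The proof of the lower bound allows arbitrary fixed gates and arbitrary rotation generators. Thus any fixed variational circuit that contains all reflections needs $(4-o(1))2^N$ angles, although a reflection has only $2^{N+1}-2$ parameters.

The results have the following limits. They concern exact circuits without measurements, so Theorem 2 does not bound approximate Hamiltonian simulation. The circuits of the Proposition are asymptotic and are not meant for a few qubits. Steepest descent is proved to converge for the $\Gamma$ matrix circuits, not for all angles optimized simultaneously. A factor of two remains open for real kernels.

## Methods

Throughout Methods A–C we put $q=2^h$. We write $\|\cdot\|$ for the operator norm and $\|A\|_2=(\mathrm{Tr}[A^\dagger A]/q)^{1/2}$.

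**A: Γ matrix circuit and steepest descent.**

Let $\Gamma_0=I,\Gamma_1,\dots,\Gamma_{q^2-1}$ be the tensor products of Pauli matrices on $h$ qubits, with $h$ even. Reading off the Jacobian of a circuit from Pauli operators at a Clifford point is a known device [16]. We need a circuit in which each CNOT gate supplies four new $\Gamma$ matrices.

**Lemma 1.** *For a suitable fixed order of the factors, $W(\theta)=\prod_je^{i\theta_j\Gamma_j}$ has a circuit with $q^2/4+O(hq)$ CNOT gates.*

*Proof.* Up to phases, the $\Gamma$ matrices are $\sigma_x^{a}\sigma_z^{b}$ with $a,b\in\mathbb F_2^h$.

Split the edges of the complete graph on the $h$ qubits into $h-1$ perfect matchings. Run through all sets of matchings in a cyclic Gray code, starting and ending at the empty set. Each step adds or removes one matching, which we do with $h/2$ CZ gates. After each step, apply a $\sigma_x$ rotation and a $\sigma_y$ rotation to every qubit. This takes $hq/4$ CZ gates, each equivalent to one CNOT gate, and their product is the identity.

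Conjugation by the accumulated CZ gates multiplies $\sigma_x^{(i)}$ and $\sigma_y^{(i)}$ by $\sigma_z$ on all current neighbors of $i$. The matchings give $i$ distinct neighbors. Hence its neighborhood runs once through all subsets of the other qubits. The circuit is therefore a product of rotations about all $\Gamma$ matrices for which $a$ is a standard basis vector, each occurring once.

Conjugation by a circuit of at most $h^2$ CNOT gates replaces the standard basis by any other basis of $\mathbb F_2^h$. Identify $\mathbb F_2^h$ with the field of order $q$, and let $\xi$ be a primitive element. Any $h$ consecutive powers of $\xi$ form a basis, so $\lceil(q-1)/h\rceil$ bases cover all $a\ne0$. We omit repeated rotations in the last basis.

Each of the $q-1$ nontrivial rotations with $a=0$ takes at most $2h$ CNOT gates. The total is at most $(q/h+1)(hq/4+2h^2)+2hq$. ∎

**Lemma 2.** *Let $T$ be unitary with $\|T-I\|_2\le1/(12q^2)$. Then $T=W(\theta^*)$ for some $\theta^*$. For the cost function*
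$$
E_{\rm cost}(\theta)=\tfrac12\|W(\theta)-T\|_2^2,
$$
*the steepest descent $\theta\to\theta-\nabla E_{\rm cost}$, started at $\theta=0$, at least halves $|\theta-\theta^*|$ at every step.*

The first step gives $\theta_j=\mathrm{Im}\,\mathrm{Tr}[\Gamma_jT]/q$, the imaginary parts of the $\Gamma$ matrix expansion coefficients of $T$.

*Proof.* Let $\mathcal J(\theta)$ be the Jacobian of $W$, regarded as a real linear map from Euclidean space to the matrices with the norm $\|\cdot\|_2$. The columns $i\Gamma_j$ of $\mathcal J(0)$ are an orthonormal basis of the anti-Hermitian matrices. We have $\|\partial_jW-i\Gamma_j\|\le\sum_l|\theta_l|\le q|\theta|$. Since there are $q^2$ columns,
$$
\|\mathcal J(\theta)-\mathcal J(0)\|\le q^2|\theta| . \tag{6}
$$

Put $\rho=1/(10q^2)$ and $\Phi(\theta)=\theta-\mathcal J(0)^{\mathsf T}(W(\theta)-T)$. On the ball $|\theta|\le\rho$, Eq. (6) gives $\Phi$ the Lipschitz constant $1/10$. Also $|\Phi(0)|\le\|T-I\|_2<9\rho/10$. Hence $\Phi$ maps the ball into itself and has a fixed point $\theta^*$.

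At this point $W(\theta^*)$ and $T$ have the same anti-Hermitian part $A$. Both are unitaries within operator distance less than $1$ of $I$. Their Hermitian parts are therefore positive and equal to $(I+A^2)^{1/2}$. Thus $W(\theta^*)=T$.

For $|\theta-\theta^*|\le\rho$ we have $\nabla E_{\rm cost}=\mathcal J(\theta)^{\mathsf T}\bar{\mathcal J}\,(\theta-\theta^*)$, where $\bar{\mathcal J}$ is the average of $\mathcal J$ along the segment from $\theta^*$ to $\theta$. By Eq. (6), both Jacobians are within $1/5$ of $\mathcal J(0)$. Hence $\|I-\mathcal J(\theta)^{\mathsf T}\bar{\mathcal J}\|\le2/5+1/25<1/2$, and the claim follows by induction. ∎

**B: Approximate multiplexed rotations.**

Lemma 2 is local, so we need a cheap way to get close to the target. Savings by a factor of order $k$ go back to Lupanov [17], and have been reported for approximate diagonal gates (see Ref. [18]). We require a fixed layout without ancillas, which we obtain from Lindström's coin-weighing construction [19].

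**Lemma 3.** *Let $k\ge3$, $b\ge1$ be integers and $\sigma\in\{\sigma_y,\sigma_z\}$. There is a fixed layout with $O(b\,2^k/k)$ gates with the following property. For any angles $\alpha_x$, $x\in\{0,1\}^k$, it realizes a multiplexor $\sum_x|x\rangle\langle x|\otimes e^{i\tilde\alpha_x\sigma}$ with every $\tilde\alpha_x$ within $2\pi\,2^{-b}$ of $\alpha_x$ modulo $2\pi$.*

*Proof.* Write $x=(y,z)$, where $z$ has $\kappa=\lfloor k/3\rfloor$ bits. Let $m$ be the smallest integer with $m2^{m-1}\ge b2^\kappa$. Then $m-1\ge\kappa/2$, and minimality gives $2^m<8b2^\kappa/\kappa$.

Consider the pairs $(S,i)$ with $\emptyset\ne S\subseteq\{1,\dots,m\}$ and $0\le bi\le|S|-1$, where $i$ is an integer. Their number is at least $\sum_S|S|/b=m2^{m-1}/b\ge2^\kappa$. Assign a distinct pair to each $z$.

For each pair, choose exactly $2^{bi}$ subsets of $S$ of even size. This is possible because $S$ has $2^{|S|-1}$ such subsets. For $Q\subseteq\{1,\dots,m\}$, set $\tau_z(Q)=-1$ if $Q\cap S$ is one of the chosen subsets, and $\tau_z(Q)=1$ otherwise.

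For each $Q$, apply a rotation $e^{i\theta_Q(y)\sigma}$ multiplexed by $y$. Conjugate it by the gate, multiplexed by $z$, that is $i\sigma_x$ when $\tau_z(Q)=-1$ and $I$ otherwise. The result is
$$
\tilde\alpha_{yz}=\sum_Q\tau_z(Q)\,\theta_Q(y).
$$
The CNOT count is $2^m(2^{k-\kappa}+2^{\kappa+1})\le16b\,2^k/\kappa$.

Fix $y$, and put $\theta_Q=(-1)^{|Q|}\sum_{S'\supseteq Q}u_{S'}$, where $S'$ runs over nonempty sets. If $z$ has the pair $(S,i)$, the coefficient of $u_{S'}$ in $\tilde\alpha_{yz}$ is $\sum_{Q\subseteq S'}(-1)^{|Q|}\tau_z(Q)$. If $S'$ has an element outside $S$, toggling that element cancels the terms in pairs. If $S'=S$, the coefficient is $-2\cdot2^{bi}$. Hence
$$
\tilde\alpha_{yz}=2^{bi}(-2u_S)+\big(\text{terms in }u_{S'}\text{ with }S'\subsetneq S\big).
$$

We choose the $u_S$ in order of increasing $|S|$. At each stage we need a number $w=-2u_S$ such that each $2^{bi}w$ approximates a known angle $t_i$ modulo $2\pi$. Take the $(i+1)$-th base-$2^b$ digit of $w/2\pi$ to be the first digit of the fractional part of $t_i/2\pi$. Every error is then at most $2\pi\,2^{-b}$. ∎

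**C: Exact multiplexors.**

We prove the Proposition. An element of $\mathcal M_n$ is a product of two multiplexors, each with $k$ controls and $h$ targets. Consider one of them, with blocks $V_x\in U(q)$. Put
$$
\varepsilon=1/(24q^3),\qquad\Omega=\mathrm{diag}(\omega^j)_{j=0}^{q-1},\qquad\omega=e^{2\pi i/q}.
$$

**Approximation:** Take a universal $h$-qubit layout with $L=O(q^2)$ gates. For each $x$, suitable angles realize $e^{-i\gamma_x}V_x\Omega^\dagger$ for some phase $\gamma_x$. Replace each rotation by the multiplexed rotation of Lemma 3, with $b=\lceil\log_2(2\pi L/\varepsilon)\rceil=O(h)$. This uses $O(q^2h\,2^k/k)$ gates. It gives a multiplexor with blocks $\tilde V_x$ such that
$$
\|e^{-i\gamma_x}\tilde V_x^\dagger V_x-\Omega\|\le\varepsilon .
$$
It remains to realize the multiplexor with blocks $\tilde V_x^\dagger V_x$ exactly.

**Diagonalization:** Let $V$ be unitary with $\|V-\Omega\|\le\varepsilon$. Since $\|(V-\omega^j)|j\rangle\|\le\varepsilon$, there is an eigenvalue of $V$ within $\varepsilon$ of each $\omega^j$. The $\omega^j$ are at least $4/q$ apart, so these are all the eigenvalues.

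Let $|g_j\rangle$ be the corresponding unit eigenvectors, with $c_j=\langle j|g_j\rangle\ge0$. Every other eigenvalue is at least $2/q$ from $\omega^j$, so $(2/q)^2(1-c_j^2)\le\varepsilon^2$. Therefore
$$
\big\||g_j\rangle-|j\rangle\big\|^2=2(1-c_j)\le q^2\varepsilon^2/2 .
$$
It follows that $\tilde V_x^\dagger V_x=B_xD_xB_x^\dagger$, where $D_x$ is diagonal and $B_x$ is unitary with $\|B_x-I\|_2\le q\varepsilon$.

**Correction:** Number the control values by $x=1,\dots,2^k$. Let $\Delta_x$ apply $D_x$ when the control is $x$, and act trivially otherwise. The remaining multiplexor is
$$
\prod_xB_x\Delta_xB_x^\dagger=B_1\Delta_1(B_1^\dagger B_2)\Delta_2\cdots\Delta_{2^k}B_{2^k}^\dagger .
$$
Each of the $2^k+1$ uncontrolled factors is within $2q\varepsilon=1/(12q^2)$ of $I$ in the norm $\|\cdot\|_2$. By Lemmas 1 and 2, each takes $q^2/4+O(hq)$ CNOT gates and $q^2$ angles. Each $\Delta_x$ consists of $q$ phase shifts of single basis states, and takes $O(qn^2)$ gates.

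The total CNOT count is
$$
(2^k+1)\big(q^2/4+O(hq)\big)+O(2^kqn^2)+O(2^kq^2h/k)=(1+O(\epsilon_n))2^{n-2},
$$
where we used $2^kq^2=2^n$, $q\ge n^3$ and $h=O(\log n)$. The number of angles is $(1+O(\epsilon_n))2^n$. Doubling both counts proves the Proposition. ∎

**D: Lower bound beyond parameter counting.**

We prove Theorem 2(b). Commutator conditions of the kind used here are familiar from splitting formulas [20]. Lower bounds of a different type were recently obtained for particular one-parameter gates, under restrictions on how the one-qubit gates depend on the parameter [21]. We impose no such restriction.

Put $d=2^N$ and $\nu=d-r$. Let $V$ be the $d\times r$ matrix with columns $|v_a\rangle$, and let $\Lambda=\mathrm{diag}(e^{i\varphi_a}-1)$. Then $R=I+V\Lambda V^\dagger$. The matrix $\Lambda$ is invertible and satisfies $\Lambda+\Lambda^\dagger\Lambda=-\Lambda^\dagger$.

Consider a fixed circuit on the data and ancilla qubits,
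$$
U(\theta)=U_Pe^{\theta_PH_P}\cdots U_1e^{\theta_1H_1}U_0,
$$
with arbitrary fixed unitaries $U_j$ and anti-Hermitian matrices $H_j$. Suppose that it implements $R$ for a set of $V$ of positive measure. We show that
$$
P\ge2(r+1)d-13r^{3/2}\sqrt d . \tag{7}
$$

Define the integers $p=\lceil\sqrt{(r+1)d}/r\rceil$ and $s=4r^2p$. The assumption $64r^3\le d$ gives $s\le\nu$ and $2s+2r(r+1)\le13r^{3/2}\sqrt d$. It therefore suffices to exclude $P\le2(r+1)\nu-2s$. By adding angles with $H_j=0$, we may assume
$$
P=2(r+1)\nu-2s .
$$

**Smooth choice of the angles:** Let $J=I\otimes|0\rangle$ append the ancillas. The triples $(\theta,\chi,V)$ satisfying $U(\theta)J=R\otimes|\chi\rangle$ form a real analytic set. Such a set is a countable union of smooth submanifolds [22]. One of these projects onto a non-null set of $V$. By Sard's theorem, this projection is a submersion at some point. Hence $\theta$ and $\chi$ can be chosen as smooth functions of $V$ near some $V_0$.

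Let $\Pi=I-V_0V_0^\dagger$. Let $\mathcal X$ be the space of complex $d\times r$ matrices $Z$ with $V_0^\dagger Z=0$, which has real dimension $2r\nu$. We restrict to
$$
V(Z)=(V_0+Z)(I+Z^\dagger Z)^{-1/2},
$$
and write $\partial_X$ for the derivative in a constant direction $X\in\mathcal X$.

**Time ordering:** Put $A_j(\theta)=J^\dagger U^\dagger(\partial U/\partial\theta_j)J$. The gates after the $j$-th rotation cancel in this expression, so $A_j$ depends only on $\theta_1,\dots,\theta_{j-1}$. Computing $(UJ)^\dagger\partial_X(UJ)$ in two ways gives
$$
R^\dagger\partial_XR+\langle\chi|\partial_X\chi\rangle I=\sum_j(\partial_X\theta_j)A_j , \tag{8}
$$
where $\langle\chi|\partial_X\chi\rangle$ is purely imaginary.

Cut the circuit after $t=2\nu-s$ rotations. With derivatives taken at $Z=0$, define
$$
\mathcal X_{\rm early}=\{X:\partial_X\theta_j=0\text{ for }j>t\},\qquad
\mathcal X_{\rm late}=\{Y:\partial_Y\theta_j=0\text{ for }j\le t\}.
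$$
Counting real linear conditions, we find
$$
\dim\mathcal X_{\rm early}\ge2r\nu-(P-t)=s,\qquad\mathrm{codim}\,\mathcal X_{\rm late}\le2\nu-s . \tag{9}
$$

Take $X\in\mathcal X_{\rm early}$ and $Y\in\mathcal X_{\rm late}$, and apply $\partial_Y$ to Eq. (8) at $Z=0$. Every term $(\partial_X\theta_j)\,\partial_YA_j$ vanishes. The first factor is zero for $j>t$, and the second is zero for $j\le t$. Hence $\partial_Y(R^\dagger\partial_XR)$ lies in the real span of $A_1,\dots,A_P$ and $iI$, where the $A_j$ are evaluated at $Z=0$.

At $Z=0$ we have
$$
\partial_XR=X\Lambda V_0^\dagger+V_0\Lambda X^\dagger,\qquad
\Pi(\partial_Y\partial_XR)\Pi=X\Lambda Y^\dagger+Y\Lambda X^\dagger,\qquad\Pi R^\dagger=\Pi .
$$
Consequently,
$$
\Pi\,\partial_Y(R^\dagger\partial_XR)\,\Pi
=Y\Lambda^\dagger\Lambda X^\dagger+X\Lambda Y^\dagger+Y\Lambda X^\dagger
=X\Lambda Y^\dagger-Y\Lambda^\dagger X^\dagger\equiv\mathcal B(X,Y).
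$$
The matrices $\mathcal B(X,Y)$, with $X$ early and $Y$ late, thus span a real space of dimension at most $P+1$.

**Number of independent commutators:** Choose $X_1,\dots,X_p\in\mathcal X_{\rm early}$ successively. Let $\mathcal F_i$ be the complex span of the columns of $X_1,\dots,X_i$, with $\mathcal F_0=\{0\}$. The matrices with all columns in $\mathcal F_{i-1}$ form a space of real dimension at most $2r^2(i-1)<s$. By Eq. (9), we can choose $X_i$ so that $\mathcal F_i\ne\mathcal F_{i-1}$.

Take a nonzero $f_i\in\mathcal F_i$ orthogonal to $\mathcal F_{i-1}$. Then $f_i^\dagger X_j=0$ for $j<i$, and $c_i=\Lambda^\dagger X_i^\dagger f_i\ne0$. Let $\Pi'$ project onto the orthogonal complement of $\mathcal F_p$ within the range of $\Pi$. Its rank is at least $\nu-rp$. Since $X_j^\dagger\Pi'=0$ for all $j$,
$$
f_i^\dagger\mathcal B(X_j,Y)\Pi'=0\quad(j<i),\qquad
f_i^\dagger\mathcal B(X_i,Y)\Pi'=(\Pi'Yc_i)^\dagger . \tag{10}
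$$

The map $Y\mapsto\Pi'Yc_i$ sends $\mathcal X$ onto the range of $\Pi'$. By Eq. (9), the image of $\mathcal X_{\rm late}$ has real dimension at least
$$
2(\nu-rp)-(2\nu-s)=s-2rp\ge s/2 .
$$
By Eq. (10), each $X_i$ therefore adds at least $s/2$ dimensions to the span obtained from $X_1,\dots,X_{i-1}$. The full span has dimension at least
$$
ps/2=2r^2p^2\ge2(r+1)d>P+1 .
$$
This contradiction proves Eq. (7).

**CNOT count:** We use the normal form of Ref. [11]. Replace each CNOT gate by a CZ gate and one-qubit gates, and write each one-qubit gate as a product of $z$, $y$ and $z$ rotations. Proceeding along each wire, commute the last $z$ rotation through the next CZ gate and absorb it in the next one-qubit gate. This leaves four angles per CZ gate and one final gate per wire.

The final gates on the ancillas can be deleted, because this only changes $|\chi\rangle$. A circuit with $C$ CNOT gates thus has $P\le4C+3N$ angles, regardless of the number of ancillas. There are countably many layouts, and each one that violates Eq. (7) implements $R$ only for a null set of $V$. Since $N\le\sqrt d$, Eq. (5) follows.

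**Real vectors:** We take $V$, $Z$ and $\mathcal F_i$ real, and set $P=(r+1)\nu-2s$ and $t=\nu-s$. Equation (9) becomes $\dim\mathcal X_{\rm early}\ge s$ and $\mathrm{codim}\,\mathcal X_{\rm late}\le\nu-s$. Either the real or the imaginary part of $c_i$ is nonzero. Taking that part of Eq. (10), each $X_i$ adds at least $s-rp\ge s/2$ dimensions. The same contradiction gives $P\ge(r+1)d-13r^{3/2}\sqrt d$, which proves the last claim of Theorem 2. ∎
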